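\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Fusion products and standard modules in type $E_8$]{Counterexamples to the Feigin-Loktev fusion conjecture and to classical freeness of standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B67; Secondary 17B69, 17B25, 17B10}


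\begin{abstract}
Fermionic character formulas for standard modules and their Feigin-Stoyanovsky's type subspaces are tied to two general conjectures. The first says that a fusion product does not depend on its parameters. The second says that the relation $x_\theta(\zeta)^{k+1}=0$ and its conjugates define the associated graded space of $L(k\Lambda_0)$. We show that both are false in type $E_8$. The graded character of the fusion product of four adjoint modules changes along the quadric $\sum_{i<j}(z_i-z_j)^2=0$, and the module $L(k\Lambda_0)$ is not classically free for $k=1$, $k=5$ and all $k\geq 7$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we disprove two conjectures which grew out of the work of Feigin and Stoyanovsky \cite{FS} on fermionic character formulas. The formulas of Jerkovi\'c \cite{J} for Feigin-Stoyanovsky's type subspaces of standard $\mathfrak{sl}(3,\CC)^{\widetilde{}}$-modules show where both come from. They are simple for special highest weights and involved for the others, and in higher rank general highest weights have been reached through fusion products (cf. \cite{AKS}). Feigin and Loktev \cite{FL} conjectured that a fusion product is independent of the points used to construct it. The formulas of \cite{J} also rest on the fact that, apart from initial conditions, the only relations in these subspaces are the vanishing $(k+1)$-st powers of currents (cf. \cite{P, FJMMT}). E.~Feigin \cite{F1} conjectured the same for the associated graded space of the whole module $L(k\Lambda_0)$, a property now called classical freeness.

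We show that for the Lie algebra of type $E_8$ even the graded dimension of a fusion product of four adjoint modules depends on the points. We also show that in this type $L(k\Lambda_0)$ fails to be classically free at every positive level, with the possible exception of $2$, $3$, $4$ and $6$. These results contradict the $E_8$ case of some published statements, which we discuss in Section \ref{ss_comparison}.

Section 2 fixes notation and states the two conjectures. Section 3 contains the main result, Theorem \ref{thm_main}, and the result on standard modules, Theorem \ref{thm_free}, followed by a comparison with earlier work. The main result is proved in Section 4 by linear algebra in a space of dimension $17$. Section 5, which is independent of Section 4, proves Theorem \ref{thm_free}.

\section{Fusion products and relations on standard modules}

\subsection{Preliminaries}

Let $\g$ be a complex simple Lie algebra with adjoint group $G$, Cartan subalgebra $\h$, highest root $\theta$ and root vectors $x_\alpha$. We normalize the invariant form by $\langle\theta,\theta\rangle=2$ and use it to identify $\h$ with $\h^*$. Write $V(\lambda)$ for the irreducible $\g$-module with highest weight $\lambda$, and $\cO=G\cdot x_\theta$ for the minimal nilpotent orbit. Then
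\begin{align}\label{eq_extremal}
\langle e,e\rangle=0,\qquad [e,[e,y]]=-2\langle e,y\rangle e\qquad (e\in\cO,\ y\in\g),
\end{align}
and the vectors $e\otimes e$, $e\in\cO$, span the submodule $V(2\theta)$ of $\g\otimes\g$.

Let $\tilde\g$ be the associated affine Lie algebra, and write $x(n)=x\otimes t^n$. We use its subalgebras $\g[t]=\g\otimes\CC[t]$ and $\tilde\g_-=\g\otimes t^{-1}\CC[t^{-1}]$. For a positive integer $k$, let $L(k\Lambda_0)$ be the standard $\tilde\g$-module with highest weight $k\Lambda_0$.

\subsection{Definition of fusion products}

Let $V_1,\dots,V_n$ be irreducible finite-dimensional $\g$-modules with highest weight vectors $v_1,\dots,v_n$, and let $z=(z_1,\dots,z_n)\in\CC^n$. The algebra $\g[t]$ acts on $V_1\otimes\dots\otimes V_n$ by $x(m)\mapsto\sum_i z_i^m x^{(i)}$, where $x^{(i)}$ is $x$ acting on the $i$-th factor. Let $F_d(z)$ be the span of the vectors
\begin{align*}
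y_1(m_1)\cdots y_r(m_r)\,(v_1\otimes\dots\otimes v_n),\qquad y_i\in\g,\quad m_i\geq0,\quad m_1+\dots+m_r\leq d.
\end{align*}
These are $\g$-submodules, and they exhaust the tensor product if the $z_i$ are distinct. They are unchanged by a substitution $z_i\mapsto az_i+b$ with $a\neq0$.

\begin{definition}
For distinct $z_1,\dots,z_n$, the fusion product is the graded $\g[t]$-module
\begin{align*}
(V_1*\dots*V_n)(z)=\bigoplus_{d\geq0}F_d(z)/F_{d-1}(z).
\end{align*}
\end{definition}

\begin{conjecture}[\cite{FL}]\label{conj_FL}
Up to isomorphism, $(V_1*\dots*V_n)(z)$ does not depend on $z$.
\end{conjecture}

\subsection{Relations on standard modules}

For $e\in\cO$ set $e(\zeta)=\sum_{n\geq1}e(-n)\zeta^{n-1}$. The coefficients of $e(\zeta)^{k+1}$ annihilate the highest weight vector of $L(k\Lambda_0)$. Let $J_k$ be the ideal of the symmetric algebra $S(\tilde\g_-)$ generated by these coefficients, for all $e\in\cO$. The Poincar\'e-Birkhoff-Witt filtration of $U(\tilde\g_-)$ induces a filtration of $L(k\Lambda_0)$, and we get a surjection
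\begin{align}\label{eq_surjection}
S(\tilde\g_-)/J_k\longrightarrow\gr L(k\Lambda_0).
\end{align}

\begin{definition}
The module $L(k\Lambda_0)$ is classically free if \eqref{eq_surjection} is an isomorphism.
\end{definition}

The left-hand side of \eqref{eq_surjection} is the arc algebra of the $C_2$-algebra of $L(k\Lambda_0)$, so this agrees with the usual notion for vertex algebras (cf. \cite{EH}).

\begin{conjecture}[\cite{F1}]\label{conj_F}
The module $L(k\Lambda_0)$ is classically free for all $\g$ and $k$.
\end{conjecture}

\begin{remark}
In the setting of \cite{J}, where $\g=\mathfrak{sl}(\ell+1,\CC)=\g_{-1}+\g_0+\g_1$ with $\dim\g_1=\ell$, every nonzero element of $\g_1$ lies in $\cO$. The basis of $(k,\ell+1)$-admissible monomials shows that the Feigin-Stoyanovsky's type subspace $W(k\Lambda_0)$ is defined by the relations $e(\zeta)^{k+1}=0$, $e\in\g_1$. Conjecture \ref{conj_F} is the same statement with $\g$ in place of $\g_1$.
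\end{remark}

\subsection{The Lie algebra of type $E_8$}

From now on $\g$ is of type $E_8$. All finite-dimensional $\g$-modules are self-dual, and we name the irreducible ones by their dimensions, so that $\g=\mathbf{248}$ and $V(2\theta)=\mathbf{27000}$. We need the following standard decompositions (see \cite{Sla}):
\begin{align}\label{eq_tensor}
\mathbf{248}\otimes\g&=\mathbf{1}+\mathbf{248}+\mathbf{3875}+\mathbf{27000}+\mathbf{30380},\\
\nonumber \mathbf{3875}\otimes\g&=\mathbf{248}+\mathbf{3875}+\mathbf{30380}+\mathbf{147250}+\mathbf{779247},\\
\nonumber \mathbf{27000}\otimes\g&=\mathbf{248}+\mathbf{27000}+\mathbf{30380}+\mathbf{779247}\\
\nonumber &\qquad+\mathbf{1763125}+\mathbf{4096000},\\
\nonumber \mathbf{30380}\otimes\g&=\mathbf{248}+\mathbf{3875}+\mathbf{27000}+\mathbf{30380}+\mathbf{147250}\\
\nonumber &\qquad+\mathbf{779247}+\mathbf{2450240}+\mathbf{4096000}.
\end{align}
Here $S^2\g=\mathbf{1}+\mathbf{3875}+\mathbf{27000}$. Hence the symmetric bilinear forms $Q$ on $\g$ such that $Q(e,e)=0$ for all $e\in\cO$ make up a module $\CC\langle\cdot,\cdot\rangle\oplus\cQ$, where $\cQ\cong\mathbf{3875}$. Differentiating $Q(e,e)=0$ twice along $\cO$ gives
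\begin{align}\label{eq_Q}
Q(e,[y,[y',e]])=-Q([e,y],[e,y'])\qquad(Q\in\cQ,\ e\in\cO,\ y,y'\in\g).
\end{align}

\section{Graded characters in type $E_8$}

\subsection{Fusion product of four adjoint modules}

Write $\g^{*4}(z)=(\g*\g*\g*\g)(z)$. Our main result is the following.

\begin{theorem}\label{thm_main}
Let $\g$ be of type $E_8$ and let $z_1,\dots,z_4\in\CC$ be distinct. The module $\mathbf{3875}$ does not occur in $\g^{*4}(z)$ in degrees greater than $10$. Its multiplicity in degree $10$ is
\begin{align*}
\begin{cases}
2,&\text{if }\ \sum_{i<j}(z_i-z_j)^2=0,\\
1,&\text{otherwise.}
\end{cases}
\end{align*}
In particular, Conjecture \ref{conj_FL} is false.
\end{theorem}

\begin{example}
The multiplicity is $2$ when $z_1,\dots,z_4$ are the fourth roots of unity, and it is $1$ for $z=(0,1,2,3)$. These two fusion products are not isomorphic even as ungraded $\g[t]$-modules. Indeed, an isomorphism would preserve the line of weight $4\theta$, which generates the module, and so it would preserve the grading.
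\end{example}

Let $W_4(4\theta)$ be the truncated Weyl module, that is, the largest quotient of the local Weyl module with highest weight $4\theta$ on which $\g\otimes t^4\CC[t]$ acts as zero. A conjecture of Chari, Fourier and Sagaki (see \cite{CFS, KL}) predicts that $W_4(4\theta)\cong\g^{*4}(z)$.

\begin{corollary}
The graded dimension of $\g^{*4}(z)$ depends on $z$. Moreover, $\dim W_4(4\theta)\geq248^4+3875$, so $W_4(4\theta)$ is not isomorphic to $\g^{*4}(z)$ for any $z$.
\end{corollary}

\begin{proof}
The space $F_9(z)$ is spanned by vectors depending polynomially on $z$, so each of its isotypic components has its largest dimension for generic $z$. On the quadric, the component of type $\mathbf{3875}$ is strictly smaller. This proves the first claim. Every $\g^{*4}(z)$ is a graded quotient of $W_4(4\theta)$. Therefore $\mathbf{3875}$ occurs at least twice in degree $10$ of $W_4(4\theta)$, and the map onto a generic fusion product kills a copy of it.
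\end{proof}

\subsection{Additional relations on standard modules}

\begin{theorem}\label{thm_free}
Let $\g$ be of type $E_8$, and let $k=1$, $k=5$ or $k\geq7$. Then $L(k\Lambda_0)$ is not classically free. In particular, Conjecture \ref{conj_F} is false.
\end{theorem}

\begin{example}\label{ex_level1}
For $k=1$ the theorem can be checked directly. Give $x(-n)$ degree $n$, and split the degree $4$ part of $S(\tilde\g_-)/J_1$ according to the number of factors. Monomials with one factor contribute $248$ to its dimension. Those with two factors contribute
\begin{align*}
248^2+\dim S^2\g-27000=65380.
\end{align*}
Those with three factors span $S^2\g\otimes\g$. The relations $e(-1)^2y(-2)$ reduce this to $(\mathbf{1}+\mathbf{3875})\otimes\g$, and the remaining relations $e(-1)e(-2)y(-1)$ span an image of $\mathbf{27000}\otimes\g$. By \eqref{eq_tensor}, at least $\mathbf{248}+\mathbf{3875}+\mathbf{147250}$ survives. The total dimension is thus at least $217001$. On the other hand, the lattice construction gives the graded dimension of $L(\Lambda_0)$ as
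\begin{align*}
\frac{1+240q+2160q^2+6720q^3+17520q^4+\cdots}{\prod_{n\geq1}(1-q^n)^8},
\end{align*}
in which the coefficient of $q^4$ is $213126=217001-3875$.
\end{example}

\subsection{Comparison with known results}\label{ss_comparison}

Independence of the parameters was proved for $\mathfrak{sl}(2,\CC)$ in \cite{FF}, for fundamental $\mathfrak{sl}(\ell+1,\CC)$-modules in \cite{CL}, for Demazure modules of a common level in \cite{FoL, CV}, and for Kirillov-Reshetikhin modules in \cite{AK, DK, N}. Theorem \ref{thm_main} is compatible with these results, since in type $E_8$ the Kirillov-Reshetikhin module with highest weight $\theta$ is $\mathbf{248}+\mathbf{1}$ rather than $\mathbf{248}$. Classical freeness holds at all levels for $\mathfrak{sl}(2,\CC)$ (cf. \cite{MP, F1, EH}) and for the symplectic Lie algebras (cf. \cite{LS, PT}). Our theorems concern type $E_8$ only, and we do not decide the levels $2$, $3$, $4$ and $6$.

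The level one case of Conjecture \ref{conj_F} is asserted for all $\g$ in \cite{F2}. Independence of the parameters for fusion powers of the adjoint module is asserted for all $\g$ in \cite{R}; see also \cite{F2, KL}. Theorems \ref{thm_main} and \ref{thm_free} show that type $E_8$ has to be excluded from these statements. We use no result of those papers, and we do not attempt to locate the step that fails. The conflict is already visible in the dimension count of Example \ref{ex_level1}, and Section 5 confirms it by an unrelated argument.

Several ideas in the proofs come from earlier work. Describing dual spaces by polynomials which vanish on diagonals, as in Lemma \ref{lem_lower}, goes back to \cite{FS} (cf. also \cite{FJMMT}). The connection between fusion products and arcs on the orbit of a highest weight vector, an elementary form of which is Lemma \ref{lem_arcs}, is developed in \cite{DF}. The comparison of the $C_2$-algebra with Zhu's algebra is due to Gaberdiel and Gannon \cite{GG}, who noticed that their dimensions differ for $E_8$ at level one (cf. also \cite{FFL}). We show in Section 5 that they differ at all the levels listed in Theorem \ref{thm_free}. The use of binary forms there is modeled on Sakai's description \cite{Sa} of Jacobi forms of type $E_8$, the case left out of Wirthm\"uller's theorem \cite{W}. That $E_8$ should be exceptional was suggested by Yakimova's counterexample \cite{Y}, which also concerns the orbit $\cO$.

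\section{Proof of the main result}

Let $\cH$ be the space of $\g$-invariant multilinear forms $\phi(y_1,y_2,y_3,y_4;Q)$ on $\g^{\otimes4}\otimes\cQ$, and let $\cH_d(z)$ be the subspace of forms vanishing on $F_{d-1}(z)\otimes\cQ$. The dimension of $\cH_d(z)$ is the multiplicity of $\mathbf{3875}$ in the part of $\g^{*4}(z)$ of degree at least $d$. After a translation we may assume that
\begin{align}\label{eq_centered}
z_1+z_2+z_3+z_4=0.
\end{align}
Put $z_{ij}=z_i-z_j$ and $p_2=\sum_iz_i^2$, so that $\sum_{i<j}z_{ij}^2=4p_2$. We have to show that $\cH_{11}(z)=0$, and that $\cH_{10}(z)$ has dimension $2$ if $p_2=0$ and dimension $1$ otherwise.

We first find coordinates on $\cH$, then bound $\cH_d(z)$ from above by restricting to a subalgebra $\mathfrak{sl}(8,\CC)$, and finally construct forms which attain the bound. In this section $(i,j,k,l)$ always stands for a permutation of $(1,2,3,4)$.

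Consider families of numbers $a_{ij}$, $b_{ijkl}$, $c_{lj}$ such that
\begin{align}\label{eq_abc}
a_{ij}=a_{ji},\qquad b_{ijkl}=-b_{jikl}=b_{klij},\qquad\sum_{j\neq l}c_{lj}=0\quad\text{for each }l.
\end{align}
They form a space of dimension $6+3+8=17$. To such a family we attach the element of $\cH$ given by
\begin{align}\label{eq_phi}
\phi=\sum_{(i,j,k,l)}\Big(&\tfrac14a_{ij}\langle y_i,y_j\rangle Q(y_k,y_l)+\tfrac18b_{ijkl}Q([y_i,y_j],[y_k,y_l])\\
\nonumber&+\tfrac13c_{lj}Q(y_l,[y_i,[y_j,y_k]])\Big).
\end{align}
For fixed $l$, put $S_j=y_iy_jy_k+y_ky_jy_i$ in the enveloping algebra. Then $[y_i,[y_j,y_k]]=S_j-S_k$, and the last condition in \eqref{eq_abc} gives
\begin{align}\label{eq_lie}
\tfrac13\sum_{(i,j,k)}c_{lj}[y_i,[y_j,y_k]]=\sum_{j\neq l}c_{lj}S_j=c_{lj}[y_i,[y_j,y_k]]+c_{li}[y_j,[y_i,y_k]],
\end{align}
where on the right $(i,j,k)$ is any one ordering of the indices other than $l$.

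Fix a Levi subalgebra of type $A_7$ and identify its semisimple part with $\mathfrak{sl}(8,\CC)$. On it $\langle y,y'\rangle=\operatorname{tr}(yy')$, and its matrices of rank one belong to $\cO$.

\begin{lemma}\label{lem_minor}
There is $Q_0\in\cQ$ whose restriction to $\mathfrak{sl}(8,\CC)$ is given in matrix entries by
\begin{align}\label{eq_minor}
Q_0(y,y')=y_{13}y'_{24}+y_{24}y'_{13}-y_{14}y'_{23}-y_{23}y'_{14}.
\end{align}
\end{lemma}

\begin{proof}
The sum of matrix units $E_{13}+E_{24}$ does not satisfy the second identity in \eqref{eq_extremal}, so it is not in the closure of $\cO$. By Kostant's theorem this closure is cut out by quadrics. Since $E_{13},E_{24}\in\cO$ and $\langle E_{13},E_{24}\rangle=0$, there is $Q_0\in\cQ$ with $Q_0(E_{13},E_{24})=1$, and we may take it to be a weight vector. Because of its weight, the restriction of $Q_0(y,y)$ to $\mathfrak{sl}(8,\CC)$ is a combination of $y_{13}y_{24}$ and $y_{14}y_{23}$. It vanishes on matrices of rank one, which gives \eqref{eq_minor}.
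\end{proof}

Given eight polynomials $f,\bar f,g,\bar g,u,\bar u,v,\bar v\in\CC[t]$, define a column, a row and a matrix by
\begin{align*}
\xi(t)&=(u,\ \bar u,\ 0,\ 0,\ g,\ -tg,\ \bar g,\ -t\bar g)^{T},\\
\eta(t)&=(0,\ 0,\ v,\ \bar v,\ tf,\ f,\ t\bar f,\ \bar f),\qquad Y(t)=\xi(t)\eta(t).
\end{align*}
We have
\begin{align}\label{eq_m}
\eta(t)\xi(t')=(t-t')\big(f(t)g(t')+\bar f(t)\bar g(t')\big).
\end{align}
In particular $\eta(t)\xi(t)=0$, so $Y(t)$ has trace zero.

\begin{lemma}\label{lem_arcs}
The coefficient of $s^d$ in $Y(sz_1)\otimes\dots\otimes Y(sz_4)$ belongs to $F_d(z)$.
\end{lemma}

\begin{proof}
This coefficient depends polynomially on the eight polynomials, so we may assume $\xi(0)\neq0$ and $\eta(0)\neq0$. Choose a basis of $\CC[[t]]^8$ of determinant one whose first vector is $\xi$, whose first seven vectors span the kernel of $\eta$, and on whose last vector $\eta$ equals one. It shows that $Y(t)$ is conjugate to $E_{18}$ under $SL(8,\CC[[t]])$. Hence $Y(t)=\exp(\sum_{n\geq1}t^n\operatorname{ad}X_n)e$ for some $X_n\in\g$ and $e\in\cO$, and
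\begin{align*}
Y(sz_1)\otimes\dots\otimes Y(sz_4)=\exp\Big(\sum_{n\geq1}s^nX_n(n)\Big)e^{\otimes4}.
\end{align*}
Since $e^{\otimes4}\in F_0(z)$, the claim follows.
\end{proof}

Let $\Omega$ be the set of points $(t_1,t_2,t_3,t_4)$ with coordinates in $\{z_1,\dots,z_4\}$ such that $t_1\neq t_3$ and $t_2\neq t_4$. We encode a family \eqref{eq_abc} by the function $\Theta$ on $\Omega$ which is zero when $t_1=t_2$ or $t_3=t_4$, and whose remaining values are
\begin{align}\label{eq_theta}
&\Theta(z_i,z_j,z_j,z_i)=a_{ij}z_{ij}^2,\qquad\Theta(z_i,z_j,z_k,z_l)=b_{ijkl}z_{ij}z_{kl},\\
\nonumber&\Theta(z_i,z_j,z_j,z_k)=\Theta(z_j,z_k,z_i,z_j)=c_{lj}z_{ij}z_{jk}.
\end{align}

\begin{lemma}\label{lem_value}
For $\phi$ as in \eqref{eq_phi}, the part of $\phi(Y(z_1),\dots,Y(z_4);Q_0)$ which is linear in each of the eight polynomials equals
\begin{align}\label{eq_value}
\sum_{\sigma,\tau\in S_4}\sgn(\sigma\tau)\,\Theta(z_{\sigma1},z_{\tau1},z_{\sigma2},z_{\tau2})\,
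&f(z_{\sigma1})\bar f(z_{\sigma2})v(z_{\sigma3})\bar v(z_{\sigma4})\\
\nonumber\times\,&g(z_{\tau1})\bar g(z_{\tau2})u(z_{\tau3})\bar u(z_{\tau4}).
\end{align}
\end{lemma}

\begin{proof}
Write $f_i=f(z_i)$, and similarly for the other polynomials. Put
\begin{align*}
m_{ij}=\eta(z_i)\xi(z_j),\qquad u_{ij}=u_i\bar u_j-u_j\bar u_i,\qquad v_{ij}=v_i\bar v_j-v_j\bar v_i.
\end{align*}
Extend $Q_0$ to all matrices by \eqref{eq_minor}. For any indices $p,p',r,r'$ we then have $Q_0(\xi(z_p)\eta(z_r),\xi(z_{p'})\eta(z_{r'}))=u_{pp'}v_{rr'}$. Expanding the commutators in \eqref{eq_phi} and using \eqref{eq_lie}, we find that the value of $\phi$ is
\begin{align*}
\sum_{(i,j,k,l)}\Big(\tfrac14a_{ij}m_{ij}m_{ji}u_{kl}v_{kl}+\tfrac12b_{ijkl}m_{ij}m_{kl}u_{ik}v_{jl}+c_{lj}m_{ij}m_{jk}u_{li}v_{lk}\Big).
\end{align*}
By \eqref{eq_m}, its multilinear part is
\begin{align*}
&-\sum_{i\neq j}a_{ij}z_{ij}^2\,f_i\bar f_jv_{kl}\,g_j\bar g_iu_{kl}
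+\sum_{(i,j,k,l)}b_{ijkl}z_{ij}z_{kl}\,f_i\bar f_kv_{jl}\,g_j\bar g_lu_{ik}\\
&+\sum_{(i,j,k,l)}c_{lj}z_{ij}z_{jk}\big(f_i\bar f_jv_{lk}\,g_j\bar g_ku_{li}+f_j\bar f_iv_{lk}\,g_k\bar g_ju_{li}\big).
\end{align*}
In each term read $\sigma$ from the indices of $f,\bar f,v$ and $\tau$ from those of $g,\bar g,u$. The two permutations have opposite signs in the first sum and equal signs in the others. This is \eqref{eq_value}.
\end{proof}

The next lemma is the point at which type $E_8$ matters.

\begin{lemma}\label{lem_basis}
Every element of $\cH$ has the form \eqref{eq_phi} for a unique family \eqref{eq_abc}.
\end{lemma}

\begin{proof}
The values of the eight polynomials at the points $z_i$ can be prescribed freely. So by Lemma \ref{lem_value} the form \eqref{eq_phi} determines $\Theta$, and hence the family. It remains to check that $\dim\cH=17$. We have
\begin{align*}
\dim\cH=\sum_M\dim\operatorname{Hom}_\g(M\otimes\g,\ \mathbf{3875}\otimes\g),
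\end{align*}
where $M$ runs over the summands $\mathbf{1},\mathbf{248},\mathbf{3875},\mathbf{27000},\mathbf{30380}$ of $\g\otimes\g$. By \eqref{eq_tensor} this sum is $1+3+5+3+5=17$.
\end{proof}

\begin{lemma}\label{lem_R}
Let $d\in\{10,11\}$ and $\phi\in\cH_d(z)$. There is a polynomial $R$ of degree at most $12-d$ such that, for all $(i,j,k,l)$,
\begin{align}\label{eq_R}
b_{ijkl}=R(z_i,z_j,z_k,z_l),\qquad c_{lj}=R(z_i,z_j,z_j,z_k).
\end{align}
If all $b_{ijkl}$ and $c_{lj}$ vanish, then $\phi=0$.
\end{lemma}

\begin{proof}
Take the eight polynomials to be arbitrary multiples of monomials whose degrees add up to $n$. By \eqref{eq_m}, the multilinear part of $\phi(Y(sz_1),\dots,Y(sz_4);Q_0)$ is $s^{n+2}$ times \eqref{eq_value}. Lemma \ref{lem_arcs} shows that \eqref{eq_value} vanishes for $n\leq d-3$.

Consider the space of functions on the finite set $S_4z\times S_4z\subset\CC^8$, and let $\mathcal{P}_n$ be the subspace given by polynomials of degree at most $n$. Since the $z_i$ are distinct, the associated graded space is the tensor square of the coinvariant algebra of $S_4$. Its Hilbert series is a palindromic polynomial of degree $12$, so $\mathcal{P}_n$ and $\mathcal{P}_{11-n}$ have complementary dimensions. They are orthogonal for the nondegenerate pairing
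\begin{align*}
(A,B)\mapsto\sum_{\sigma,\tau}\sgn(\sigma\tau)\,A(\sigma z,\tau z)B(\sigma z,\tau z),
\end{align*}
because a nonzero polynomial which is alternating in both groups of variables has degree at least $12$. Thus $\mathcal{P}_n^\perp=\mathcal{P}_{11-n}$.

It follows that $\Theta(z_{\sigma1},z_{\tau1},z_{\sigma2},z_{\tau2})$ lies in $\mathcal{P}_{14-d}$. By averaging we may represent it by a polynomial which is symmetric in the last two variables of each group. On $S_4z$, a symmetric polynomial in the last two coordinates equals a polynomial of no greater degree in the first two. Hence $\Theta$ is the restriction to $\Omega$ of a polynomial $\Theta(t_1,t_2,t_3,t_4)$ of degree at most $14-d$. Define a polynomial $R$ of degree at most $12-d$ by
\begin{align*}
(t_1-t_2)(t_3-t_4)R={}&\Theta(t_1,t_2,t_3,t_4)-\Theta(t_1,t_1,t_3,t_4)\\
&-\Theta(t_1,t_2,t_4,t_4)+\Theta(t_1,t_1,t_4,t_4).
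\end{align*}
At a point of $\Omega$ with $t_1\neq t_4$, the arguments of the last three terms also lie in $\Omega$, and these terms vanish. Now \eqref{eq_theta} gives \eqref{eq_R}.

Finally, suppose that all $b_{ijkl}$ and $c_{lj}$ vanish. In \eqref{eq_value} take $f=\bar f=\bar v=1$ and $v=t$. Since $d-3\geq7$, the other four monomials may have any total degree up to $6$, and polynomials of degree at most $6$ give all functions on $S_4z$. So the sum over $\sigma$ vanishes for each $\tau$ separately. For $\tau=(j,i,k,l)$ this says that $a_{ij}z_{ij}^2z_{kl}=0$.
\end{proof}

The following identities are direct consequences of \eqref{eq_centered}. In them $l$ is fixed, and $i,k$ are the two indices other than $j$ and $l$:
\begin{align}\label{eq_sums}
\sum_{j\neq l}z_{ij}z_{jk}=2z_l^2-\tfrac32p_2,\qquad\sum_{j\neq l}z_{jl}=-4z_l,\qquad\sum_{j\neq l}z_{jl}z_j=p_2.
\end{align}

\begin{lemma}\label{lem_upper}
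We have $\cH_{11}(z)=0$ and $\dim\cH_{10}(z)\leq2$. If $p_2\neq0$, then $\dim\cH_{10}(z)\leq1$.
\end{lemma}

\begin{proof}
Let $\phi\in\cH_{10}(z)$, and let $R$ be as in Lemma \ref{lem_R}, so that $\deg R\leq2$. The numbers $b_{ijkl}$ are alternating in $i,j$ and in $k,l$. Antisymmetrizing $R$ in the same way, we get
\begin{align*}
b_{ijkl}=2\beta z_{ij}z_{kl}
\end{align*}
for a constant $\beta$. The polynomial $R-2\beta(t_1-t_2)(t_3-t_4)$ vanishes on $S_4z$ and has degree at most $2$. The leading forms of polynomials vanishing on $S_4z$ lie in the ideal generated by the power sums, so
\begin{align*}
R=2\beta(t_1-t_2)(t_3-t_4)+R_1\sum_mt_m+R_0\Big(\sum_mt_m^2-p_2\Big),
\end{align*}
where $\deg R_1\leq1$ and $R_0$ is a constant. At the point $(z_i,z_j,z_j,z_k)$ we have $\sum t_m=z_{jl}$ and $\sum t_m^2-p_2=z_{jl}(z_j+z_l)$. Substitute this point, average over the exchange of $i$ and $k$, and eliminate $z_i+z_k$ by \eqref{eq_centered}. The result is
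\begin{align*}
c_{lj}=2\beta z_{ij}z_{jk}+z_{jl}(\gamma z_j+\gamma'z_l+\gamma''),
\end{align*}
with constants $\gamma,\gamma',\gamma''$ independent of the indices. By \eqref{eq_sums}, the condition $\sum_jc_{lj}=0$ reads
\begin{align*}
4(\beta-\gamma')z_l^2-4\gamma''z_l+(\gamma-3\beta)p_2=0.
\end{align*}
It holds for four distinct numbers $z_l$, and therefore
\begin{align}\label{eq_key}
\gamma'=\beta,\qquad\gamma''=0,\qquad(\gamma-3\beta)p_2=0.
\end{align}
By the last assertion of Lemma \ref{lem_R}, $\phi$ is determined by the pair $(\beta,\gamma)$, and \eqref{eq_key} gives both bounds on $\dim\cH_{10}(z)$.

If $\phi\in\cH_{11}(z)$, we may take $\deg R\leq1$. Then $\beta=0$, $R_0=0$ and $R_1$ is constant, so that $\gamma=0$ as well. Hence $\phi=0$.
\end{proof}

We now show that every solution of \eqref{eq_key} occurs. For $\beta,\gamma\in\CC$ and any $z$ in the hyperplane \eqref{eq_centered}, with coordinates not necessarily distinct, let $\phi_{\beta,\gamma}(z)$ be the form \eqref{eq_phi} with
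\begin{align}\label{eq_solution}
a_{ij}&=2\beta z_{ij}^2+2(\beta-\gamma)(z_i+z_j)^2+\tfrac14(\beta+\gamma)(z_{kl}^2-z_{ij}^2),\\
\nonumber b_{ijkl}&=2\beta z_{ij}z_{kl},\qquad c_{lj}=2\beta z_{ij}z_{jk}+z_{jl}(\gamma z_j+\beta z_l).
\end{align}
By \eqref{eq_sums}, this family satisfies \eqref{eq_abc} exactly when $(\gamma-3\beta)p_2=0$.

\begin{lemma}\label{lem_diagonal}
If $(\gamma-3\beta)p_2=0$ and $z_1=z_2$, then $\phi_{\beta,\gamma}(z)$ vanishes on $V(2\theta)\otimes\g\otimes\g\otimes\cQ$.
\end{lemma}

\begin{proof}
Put $y_1=y_2=e\in\cO$ in \eqref{eq_phi}, and use the last expression in \eqref{eq_lie} for the terms containing $c_{lj}$. By \eqref{eq_Q}, the terms with $l=1$ give $Q([e,y_3],[e,y_4])$ with coefficient $-c_{13}-c_{14}=c_{12}$. By \eqref{eq_extremal}, the terms with $l=4$ give $2c_{43}\langle e,y_3\rangle Q(e,y_4)$. The cases $l=2$ and $l=3$ are symmetric to these. Altogether, for any family \eqref{eq_abc},
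\begin{align*}
\phi(e,e,y_3,y_4;Q)={}&(b_{1324}+b_{1423}+c_{12}+c_{21})\,Q([e,y_3],[e,y_4])\\
&+(a_{13}+a_{23}+2c_{43})\,\langle e,y_3\rangle Q(e,y_4)\\
&+(a_{14}+a_{24}+2c_{34})\,\langle e,y_4\rangle Q(e,y_3).
\end{align*}
For the family \eqref{eq_solution} with $z_1=z_2$ we have $b_{1324}=b_{1423}=2\beta z_{13}z_{14}=-c_{12}=-c_{21}$, so the first coefficient vanishes. Also $z_1+z_3=\frac12z_{34}$ and $z_{24}^2-z_{13}^2=-2z_{34}(z_3+z_4)$, which gives
\begin{align*}
a_{13}=a_{23}=2\beta z_{13}^2-z_{34}(\gamma z_3+\beta z_4)=-c_{43}.
\end{align*}
So the second coefficient vanishes, and the third vanishes by symmetry.
\end{proof}

\begin{lemma}\label{lem_lower}
Let $z_1,\dots,z_4$ be distinct. Then $\dim\cH_{10}(z)\geq1$, and $\dim\cH_{10}(z)\geq2$ if $p_2=0$.
\end{lemma}

\begin{proof}
The linear map $(\beta,\gamma)\mapsto(b_{ijkl},c_{lj})$ given by \eqref{eq_solution} is injective. By Lemma \ref{lem_basis} it is therefore enough to show that $\phi_{\beta,\gamma}(z)\in\cH_{10}(z)$ whenever $(\gamma-3\beta)p_2=0$.

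Fix $Q\in\cQ$ and a monomial in $U(\g[t])$ of degree $d\leq9$ in $t$. Let $w(z)$ be the result of applying this monomial to $x_\theta^{\otimes4}$, and let $z$ vary over the hyperplane \eqref{eq_centered}. Both $w(z)$ and $\phi_{\beta,\gamma}(z)$ are unchanged when the variables and the tensor factors are permuted simultaneously. Hence
\begin{align*}
H(z)=\phi_{\beta,\gamma}(z)(w(z);Q)
\end{align*}
is a symmetric homogeneous polynomial of degree $d+2\leq11$. For $z_1=z_2$ the vector $w(z)$ lies in $V(2\theta)\otimes\g\otimes\g$. By Lemma \ref{lem_diagonal}, $H(z)=0$ whenever $z_1=z_2$ and $(\gamma-3\beta)p_2=0$.

If $\gamma=3\beta$, then $H$ vanishes on all diagonals. Being symmetric, it is divisible by $\prod_{i<j}z_{ij}^2$, which has degree $12$. So $H=0$.

For arbitrary $\beta$ and $\gamma$, restrict $H$ to the cone $p_2=0$. There it is a polynomial in the elementary symmetric functions $e_3$ and $e_4$. Two different monomials in $e_3,e_4$ can have the same degree only if that degree is at least $12$, so the restriction is a multiple of a single monomial. It vanishes at the point of the cone formed by the roots of
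\begin{align*}
(t-1)^2(t^2+2t+3)=t^4-4t+3,
\end{align*}
where $e_3=4$ and $e_4=3$. So $H$ vanishes on the whole cone.
\end{proof}

\begin{corollary}
The bounds in Lemmas \ref{lem_upper} and \ref{lem_lower} coincide, and Theorem \ref{thm_main} follows.
\end{corollary}

\section{Proof of Theorem \ref{thm_free}}

Let $n_k$ be the number of dominant weights $\lambda$ with $\langle\lambda,\theta\rangle\leq k$. The labels of the affine Dynkin diagram give
\begin{align}\label{eq_nk}
\sum_{k\geq0}n_kq^k=\frac1{(1-q)(1-q^2)^2(1-q^3)^2(1-q^4)^2(1-q^5)(1-q^6)}.
\end{align}
Let $\cR_k$ be the space of $G$-invariant polynomials $p$ on $\g$ such that $p(y+se)$ has degree at most $k$ in $s$, for all $y\in\g$ and $e\in\cO$. We show that classical freeness forces $\dim\cR_k=n_k$, and then construct more than $n_k$ independent elements of $\cR_k$.

\begin{lemma}\label{lem_zhu}
If $L(k\Lambda_0)$ is classically free, then $\dim\cR_k=n_k$.
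\end{lemma}

\begin{proof}
Let $E$ be the span of the powers $e^{k+1}$, $e\in\cO$, viewed in $U(\g)$ or in $S(\g)$. Then $I=U(\g)E$ is the two-sided ideal generated by $x_\theta^{k+1}$. By \cite{FZ}, $U(\g)/I$ is Zhu's algebra of $L(k\Lambda_0)$, and
\begin{align*}
U(\g)/I\cong\bigoplus_{\langle\lambda,\theta\rangle\leq k}\operatorname{End}V(\lambda).
\end{align*}
Its space of invariants has dimension $n_k$. The graded dual of the $C_2$-algebra $S(\g)/S(\g)E$ consists of the polynomials killed by all the operators $\partial_e^{k+1}$, so its space of invariants is $\cR_k$. It is therefore enough to prove that $\gr I=S(\g)E$.

Denote the Poincar\'e-Birkhoff-Witt filtrations by lower indices, and put $I^{(m)}=U(\g)_{m-k-1}E$. Write $L(k\Lambda_0)=U(\tilde\g_-)/N$, and let $\tilde E\subset N$ be the span of the coefficients of all $e(\zeta)^{k+1}$. Classical freeness means that $\gr N=J_k$, which by induction on $m$ gives
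\begin{align*}
N\cap U(\tilde\g_-)_m=U(\tilde\g_-)_{m-k-1}\tilde E.
\end{align*}
The homomorphism $\pi:U(\tilde\g_-)\to U(\g)$, $x(-n)\mapsto x$, maps this space onto $I^{(m)}$.

Let $w\in I^{(m)}\cap U(\g)_{m-1}$. Modulo $I^{(m-1)}$, write $w$ as a linear combination $w'$ of products $y_1\cdots y_{m-k-1}e^{k+1}$. The same combination is zero in $S(\g)$. Replacing each factor $x$ by $x(-1)$, we thus get an element of $N\cap U(\tilde\g_-)_{m-1}$ which $\pi$ maps to $w'$. Hence $w\in I^{(m-1)}$. By descending induction, $I\cap U(\g)_m=I^{(m)}$ for all $m$, and so $\gr I=S(\g)E$.
\end{proof}

\begin{lemma}\label{lem_order}
Let $p$ be a homogeneous invariant polynomial of degree $d$ whose restriction to $\h$ vanishes at $\theta$ to order at least $d-2k$. Then $p\in\cR_k$.
\end{lemma}

\begin{proof}
Let $\mathfrak{l}$ be the centralizer of $\theta$ in $\g$. The homogeneous components of $y\mapsto p(\theta+y)$, $y\in\mathfrak{l}$, are invariant polynomials on $\mathfrak{l}$, so they are determined by their restrictions to $\h$. The map $G\times\mathfrak{l}\to\g$, $(g,y)\mapsto g(\theta+y)$, is a submersion at $(1,0)$. Therefore $p$, as a function on $\g$, vanishes to order at least $d-2k$ at $\theta$. The same then holds at every conjugate of a nonzero multiple of $\theta$.

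It suffices to bound the degree of $p(y+se)$ for $e=x_\theta$ and generic $y$. Write $y=y_{-2}+\dots+y_2$ according to the eigenvalues of $\operatorname{ad}\theta$, with $y_{-2}\neq0$. Conjugating by the exponential of an element of eigenvalue $1$, which fixes $e$, we can make $y_{-1}=0$. Using the one-parameter subgroup generated by $\theta$ we get
\begin{align*}
p(y+\tau^4e)=\tau^{2d}\,p\big(y_{-2}+e+\tau^{-2}y_0+\tau^{-3}y_1+\tau^{-4}y_2\big).
\end{align*}
The element $y_{-2}+e$ is conjugate to a nonzero multiple of $\theta$. Hence, as $\tau\to\infty$, the right-hand side is $O(\tau^{2d-2(d-2k)})=O(\tau^{4k})$.
\end{proof}

To produce such invariants we use the following results of Brieskorn and Slodowy (see \cite{B, Slo, KM}). Let $X$ be $E_7$ or $E_8$, with Cartan subalgebra $\h_X$ and Weyl group $W_X$.
\begin{itemize}
\item[a)] The base of the quasi-homogeneous semiuniversal deformation of the simple surface singularity of type $X$ can be identified with $\h_X/W_X$, so that the deformation parameters become basic homogeneous invariants. The singularities of the fiber over $h$ have the types of the irreducible components of the system of roots vanishing at $h$.
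\item[b)] The pullback of this family to $\h_X$ has a simultaneous resolution.
\item[c)] Outside the discriminant, $\h_X\to\h_X/W_X$ is the covering defined by the monodromy on the second homology of the Milnor fiber. Consequently, if the family induced over a germ of a smooth curve has smooth general fiber and admits a simultaneous resolution, then the curve lifts to $\h_X$.
\end{itemize}

Consider the surfaces
\begin{align}\label{eq_surface}
y^2=x^3+f(u)x+g(u),\qquad f(u)=\sum_{i=1}^4a_iu^{4-i},\quad g(u)=\sum_{i=1}^6b_iu^{6-i}.
\end{align}
The subfamily $b_1=1$, $b_2=0$ is the semiuniversal deformation of type $E_8$. On it $a_i$ and $b_i$ become invariants of $\g$ of degrees $6i-4$ and $6i-6$. The subfamily $a_1=1$, $a_2=b_1=0$ is the semiuniversal deformation of type $E_7$. Its parameters
\begin{align*}
c=(b_2,b_3,a_3,b_4,a_4,b_5,b_6)
\end{align*}
have degrees $2,6,8,10,12,14,18$ on $\h_{E_7}$.

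Let $B=\CC[a_1,\dots,a_4,b_1,\dots,b_6]$. We give $a_i$ and $b_i$ \emph{index} $i$, and \emph{weights} $4i-4$ and $4i-6$ respectively. Thus the weights of the parameters $c$ are their degrees on $\h_{E_7}$, while $a_1$ has weight $0$ and $b_1$ has weight $-2$. Rescaling the coefficients according to either grading replaces \eqref{eq_surface} by an isomorphic surface, and so does a translation of $u$. Translations are generated by the derivation
\begin{align*}
Da_i=(5-i)a_{i-1},\qquad Db_i=(7-i)b_{i-1}\qquad(a_0=b_0=0),
\end{align*}
which is homogeneous for both gradings. Let $B_k$ be the part of $B$ of index $k$, and let $\mathcal{S}_k$ be the kernel of $D:B_k\to B_{k-1}$. For $F\in\mathcal{S}_k$, denote by $p_F$ the invariant of $\g$ obtained by setting $b_1=1$ and $b_2=0$.

\begin{lemma}\label{lem_embed}
The map $F\mapsto p_F$ embeds $\mathcal{S}_k$ into $\cR_k$.
\end{lemma}

\begin{proof}
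Any point with $b_1\neq0$ can be moved to $b_1=1$, $b_2=0$ by rescaling according to the index and translating. So the map is injective. Let $F\in\mathcal{S}_k$ have weight $w$. Then $p_F$ is homogeneous of degree $w+2k$. By Lemma \ref{lem_order} it suffices to show that $p_F(\theta+\epsilon h)=O(\epsilon^w)$ for generic $h\in\h$.

The surface $y^2=x^3+a_1u^3x+u^5$, $a_1\neq0$, has a singularity of type $E_7$ at the origin. By a) it lies over a nonzero multiple of a root, and by homogeneity the fiber over $\theta$ has this form. Take the family of surfaces over the curve $\theta+\epsilon h$, for small $\epsilon$. A translation and a rescaling according to the index, both holomorphic in $\epsilon$, make $a_2=0$ and $a_1=1$. We obtain a curve $(b_1(\epsilon),c(\epsilon))$ with $c(0)=0$. A constant rescaling according to the weight makes $b_1(0)$ as small as we wish. These operations multiply the value of $F$ by an invertible function of $\epsilon$.

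The family with parameters $(b_1,c)$ is a deformation of the singularity of type $E_7$, and it is semiuniversal for $b_1=0$. By versality, there are holomorphic coordinates $(b_1,\psi)$ near $(0,0)$ such that, near the singular point, the family is induced from the semiuniversal one by the map $\psi$. We may take each component of $\psi$ homogeneous, of the same weight as the corresponding component of $c$. Indeed, $\psi$ is obtained by integrating a vector field which trivializes the family in the direction of $b_1$, and this field can be made homogeneous by averaging over the unit circle. In the coordinates $(b_1,\psi)$ the function $F$ is a convergent power series of weight $w$. Since $b_1$ has negative weight, every monomial of this series has weight at least $w$ in $\psi$.

The family over our curve has smooth general fiber by a), and a simultaneous resolution by b). By c), the curve $\psi(b_1(\epsilon),c(\epsilon))$ lifts to a curve through the origin of $\h_{E_7}$. Hence its component of weight $m$ is $O(\epsilon^m)$, and $F=O(\epsilon^w)$ along the curve.
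\end{proof}

\begin{lemma}\label{lem_count}
If $k=1$, $k=5$ or $k\geq7$, then $\dim\mathcal{S}_k>n_k$.
\end{lemma}

\begin{proof}
By \eqref{eq_nk}, $\dim B_k-\dim B_{k-1}=n_k$. So we have to show that $D:B_k\to B_{k-1}$ is not surjective. Regard $f$ and $g$ as a binary cubic and a binary quintic. Then $\mathfrak{sl}(2,\CC)$ acts on $B$ locally finitely by derivations, with $D$ as the raising operator. A nonzero lowest weight vector is not in the image of $D$, and a product of lowest weight vectors is again one.

The elements $1$, $a_4$ and $b_6$ are lowest weight vectors of indices $0$, $4$ and $6$. By the Clebsch-Gordan rule, the span of the products $a_ib_j$ contains lowest weight vectors of indices $7$, $8$, $9$ and $10$. Multiplying by powers of $a_4$, we get a lowest weight vector in $B_{k-1}$ whenever $k-1\in\{0,4\}$ or $k-1\geq6$.
\end{proof}

\begin{corollary}
For $k=1$, $k=5$ and $k\geq7$, Lemmas \ref{lem_embed} and \ref{lem_count} give $\dim\cR_k>n_k$. By Lemma \ref{lem_zhu}, this proves Theorem \ref{thm_free}.
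\end{corollary}

\end{document}
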